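\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Semi-Quantitative Group Testing\\ Beyond Random Coding:\\
Order-Optimal Codes with $d^{1/3+o(1)}$ Output Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how precise a test must be for nonadaptive, zero-error group testing to
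cost as little as it does with exact counts. The setting is semi-quantitative
group testing (SQGT) with exactly $d$ defectives among $n$ subjects. Earlier
near-linear bounds need about $\sqrt d$ output levels. We show that, for every
fixed $\gamma>0$, binary pools and $d^{1/3+\gamma}$ levels suffice for
$O(d\log n/\log d)$ tests. For $n\ge d^{1+\gamma}$ this is the optimal order even
for the unquantized adder model. More generally, $Q$ suitably placed levels and a
$q$-ary test alphabet give codes of length
$O\big((d\log d+d^{3/2}/\sqrt{qQ^3})\log n\big)$ with a polynomial-time decoder.
For equidistant thresholds with step $\eta\le d$, an alphabet of size about
$\sqrt\eta$ gives efficiently decodable codes of length $O(d\log n)$. The codes
consist of chains of nested pools, in which the unknown defectives themselves
carry the count across a threshold. Dependence between tests is essential: we
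prove that, for the same quantizer, binary codes with independent and identically
distributed entries can be polynomially longer.
\end{abstract}

\section{Introduction}
Group testing identifies $d$ defectives among $n$ subjects by testing pools of
subjects. In its nonadaptive combinatorial form, all pools are fixed in advance
and every set of defectives must be identified without error. The cost depends
sharply on what a test reports. If it only reports whether a defective is
present~\cite{KS64}, then for large $n$ the number of tests is quadratic in $d$,
up to logarithmic factors~\cite{DR82}. If it reports the exact number of
defectives, $O(d\log n)$ tests suffice~\cite{L75}, and random pools improve this
to $O(d\log n/\log d)$~\cite{DR81}.

Emad and Milenkovic~\cite{EM14} introduced semi-quantitative group testing (SQGT)
to describe devices of intermediate precision. A test adds the sample amounts of
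the defectives, taken from an alphabet of size $q$, and quantizes the sum to $Q$
levels. They constructed codes for this model, asked for efficient decoders, and
raised the problem of where a limited number of thresholds should be placed.
Behind these questions lies a quantitative one: how many levels, and how large an
alphabet, are needed to remove the quadratic dependence on $d$?

The codes of~\cite{EM14} for $d=o(n)$ have length at least quadratic in $d$,
except for one family that requires equidistant thresholds with step less than
$q$ and thereby simulates the adder model. Constructions for nonuniform
thresholds appear in~\cite{EM16}. For a saturating quantizer and nonbinary pools,
Cheraghchi, Gabrys and Milenkovic~\cite{CGM21} saved a factor roughly logarithmic
in $Q$ over $d^2\log n$. For binary pools and counts capped at $Q$, Kowalski and
Paj\k{a}k~\cite{KP21} showed that the number of tests is $d+(d/Q)^2$ up to
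polylogarithmic factors when $n$ is large. In threshold group
testing~\cite{D06,C13} there is a single threshold. When it equals $d/2$ and
there are exactly $d$ defectives, De Marco \emph{et al.}~\cite{DJKRS20} obtained
$O(d^{3/2}\log(n/d))$ tests. The exponent $3/2$ also arises for binary signals in
one-bit compressed sensing with real weights~\cite{ABK17}. Both problems are tied
to splitting systems, whose size is bounded from below in recent work of Chung,
Matsumoto and Mazumdar~\cite{CMM26}. To our knowledge, every earlier zero-error
scheme with binary pools and a near-linear number of tests uses
$d^{1/2-o(1)}$ levels or more.

\subsection{The Square-Root Barrier, and Chains of Nested Pools}
The number $\sqrt d$ has a simple explanation. The count in a random pool
fluctuates by about $\sqrt d$. Two sets of defectives that differ in one subject
are separated only if the count falls next to a threshold, which happens with
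probability about $Q/\sqrt d$. Theorem~\ref{thm:iid} below turns this into a
lower bound of order $d^{3/2}\log n/Q$ for i.i.d.\ binary designs with
thresholds in the central range.

We show that the barrier is a feature of such designs and not of the model. Order
the subjects at random and test a sequence of initial segments. The count
increases along this \emph{chain}, so it must pass the thresholds. Suppose that
$Q$ thresholds are consecutive integers. The chain misses all of them only if one
step adds about $Q$ defectives, or if the count starts or ends too far away. Both
events can be given probability $\ee^{-\Omega(Q)}$ with about $\sqrt{d/Q}$ tests.
Hence $d\log n/Q$ chains withstand a union bound over all sets of defectives. The
total is $(d/Q)^{3/2}\log n$ tests, which is $d\log n$ when $Q=d^{1/3}$. Chains at
several resolutions then determine the defectives.

Our results, for exactly $d$ defectives, are as follows.
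\begin{itemize}
\item With $Q$ suitably placed levels and alphabet size $q$, there are codes of
length
\[
O\Big(\Big(d\log d+\frac{d^{3/2}}{\sqrt{qQ^3}}\Big)\log n\Big)
\]
with an efficient decoder (Theorem~\ref{thm:main}). The length is near-linear as
soon as $qQ^3\ge d$. In particular, a larger alphabet gives a polynomial saving
even with one threshold.
\item Binary pools and $d^{1/3+\gamma}$ levels attain the order
$d\log n/\log d$ of the adder model (Theorem~\ref{thm:opt}).
\item For equidistant thresholds with step $\eta\le d$, an alphabet of size about
$\sqrt\eta$ suffices for $O(d\log n)$ tests (Theorem~\ref{thm:equi}). The
corresponding construction of~\cite{EM14} needs $q>\eta$.
\end{itemize}
These results have limits. The number of defectives is known exactly, as
in~\cite{DJKRS20} and in the capacity analysis of~\cite{EM14}, whereas
\cite{CGM21,KP21} only assume an upper bound. The constructions are probabilistic
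and their constants are large. We do not prove that the exponent $1/3$ is
necessary.

Several ingredients have precedents. Intermediate value arguments along nested
sets are classical for balancing families~\cite{ABCO88} and splitting
systems~\cite{S02}. Tran, McMorrow and Scarlett~\cite{TMS26} sweep a
\emph{selectable} threshold across the likely range of a count, for recovery with
small error probability. Here the thresholds are fixed, and the sweep is carried
out by the unknown defectives. Our decoder is a clipped form of iterative hard
thresholding~\cite{BD09}. Measuring a shrinking residual at increasing precision
is used with adaptive thresholds in~\cite{BFNPW17}.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:chains} introduces
chains and refining blocks. Section~\ref{sec:con} constructs and compares the
codes. Section~\ref{sec:dec} describes and analyzes the decoder.
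Section~\ref{sec:conv} gives the converse bounds, and Section~\ref{sec:end}
concludes.

\section{Semi-quantitative Group Testing: The Model}\label{sec:model}
We write $\llbracket n\rrbracket=\{1,\dots,n\}$, and $\one_\Sc$ for the indicator
vector of $\Sc\subseteq\llbracket n\rrbracket$. Logarithms are natural and
$\|\cdot\|$ is the Euclidean norm. Implied constants are absolute unless stated
otherwise. Throughout, $d_0\le d\le n/2$ for a sufficiently large absolute
constant $d_0$.

A test is a vector $\ba\in\{0,\dots,q-1\}^n$, and a code of length $m$ is a matrix
whose $m$ rows are tests. Put $\ba(\Sc)=\sum_{x\in\Sc}\ba(x)$. A quantizer with
$Q$ levels is a list $\be$ of integer thresholds
$0=\eta_0<\eta_1<\dots<\eta_{Q-1}$. Let $\lfloor s\rfloor_{\be}$ be the largest
threshold not exceeding $s$. If $\D$ is the set of defectives, the outcome of the
test $\ba$ is $\lfloor\ba(\D)\rfloor_{\be}$. We always have $|\D|=d$.

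\begin{defin}[\textbf{SQ-separable codes}~\cite{EM14}]
A code is \emph{SQ-separable} if distinct $d$-subsets of
$\llbracket n\rrbracket$ give distinct vectors of outcomes.
\end{defin}

\begin{defin}
A quantizer has \emph{resolution $g$ on $[\tau,\tau+W)$} if $\tau$ is a threshold
and $s-\lfloor s\rfloor_{\be}\le g-1$ for every integer $s\in[\tau,\tau+W)$.
\end{defin}

For example, the thresholds $\tau,\tau+g,\dots,\tau+(T-1)g$ give resolution $g$ on
$[\tau,\tau+Tg)$. In particular, any threshold $\tau$ gives resolution $g$ on
$[\tau,\tau+g)$ for every positive integer $g$. Adding thresholds never harms the
resolution.

Let $p=\lfloor q/2\rfloor$. We call $\tau$ \emph{central} if
\begin{equation}\label{eq:central}
\frac p8\le\frac\tau d-\frac{p-1}2\le\frac{7p}8 .
\end{equation}
For binary pools this says $d/8\le\tau\le7d/8$. Every $\tau\ge d/8$ is central for
some alphabet of size $\Theta(\tau/d)$. We use the constants
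\[
\epsilon=10^{-6},\qquad \kappa=\epsilon^3/32,\qquad \Lambda=10/\epsilon,\qquad
B=\ee^{1+\Lambda},
\]
and a sufficiently large absolute constant $C$.

\section{Refining Blocks and Chains of Nested Pools}\label{sec:chains}
\subsection{Refining Blocks}
Our codes are stacks of matrices, each of which improves an estimate of $\D$.

\begin{defin}[\textbf{Refining blocks}]
Let $1\le j_1\le j_2\le d$. A code is a \emph{$(j_1,j_2)$-refining block} if there
is a deterministic procedure with the following property. Its input is an integer
$j\in[j_1,j_2]$, the outcomes for a $d$-set $\D$, and a $d$-set $\R$. Whenever
$|\D\setminus\R|\le j$, it returns a $d$-set $\R'$ with
$|\D\setminus\R'|\le j/8$.
\end{defin}

Let $\J(J)$ be the set of positive terms of the sequence
$J,\lfloor J/8\rfloor,\lfloor J/64\rfloor,\dots$.

\begin{prop}\label{prop:stack}
Suppose that every $j\in\J(J)$ lies in the range of some refining block of a code.
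Then distinct $d$-sets $\D,\D'$ with $|\D\setminus\D'|\le J$ have different
outcomes. If $J=d$, the code is SQ-separable and is decoded by $O(\log d)$
refinement steps.
\end{prop}
\begin{IEEEproof}
Start from $\R$ with $|\D\setminus\R|\le J$ and apply the procedures for the
elements of $\J(J)$ in decreasing order. The result is $\D$. If $\D$ and $\D'$ had
the same outcomes, this process started from $\R=\D'$ would return both $\D$ and
$\D'$. For $J=d$, any $d$-set is a valid starting point.
\end{IEEEproof}

\subsection{Chains}
Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,p)$. For real $\theta$,
define
\begin{equation}\label{eq:row}
\ba_\theta(x)=\lfloor\xi_x+\theta\rfloor .
\end{equation}
These vectors increase with $\theta$. For $p=1$ and $0\le\theta\le1$, they are the
initial segments of a random ordering. Each $\ba_\theta(x)$ lies in an interval of
length $p$ and has mean $\theta+(p-1)/2$.

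Fix positive integers $W$ and $r$ with
\begin{equation}\label{eq:r}
r\ge C(1+d/W)\log n,\qquad\text{and put}\qquad w=\max\{1,(d\log n)/r\}.
\end{equation}
Then $1\le w\le W$. We use two kinds of chains.

\begin{defin}[\textbf{Chains}]\label{def:chain}
\emph{Central case.} Here $\tau$ is a central threshold, and
\[
\theta_0=\tau/d-(p-1)/2,\qquad \Delta=p\sqrt{\Lambda w/d}.
\]
\emph{Periodic case.} Here $q\ge4$, the thresholds are the multiples of an integer
$\eta\le\kappa pd/4$, and
\[
\theta_0=0,\qquad \Delta=(2\eta+16\Lambda w)/d.
\]
In both cases let $\delta=\min\{\Delta,W/(Bd)\}$ and
$K=\lceil\Delta/\delta\rceil$. A \emph{chain} consists of the tests
$\ba_{\theta_0+t\delta}$, for integers $-K\le t\le K$ in the central case and
$0\le t\le K$ in the periodic case.
\end{defin}

Since $w/d\le\max\{1/d_0,1/C\}$, we have $\Delta\le\kappa p$ in both cases. Also
$\Delta\le K\delta\le2\Delta$. By~\eqref{eq:central}, every value of $\theta$ used
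lies in $[0,p]$. Thus all entries lie in $\{0,\dots,2p-1\}$, and the tests are
$q$-ary. A chain has
\begin{equation}\label{eq:len}
O(1+\Delta d/W)
\end{equation}
tests.

The \emph{target} of a chain for $\D$ is $\tau$ in the central case. In the
periodic case it is the least threshold exceeding $\ba_0(\D)$, which we also
denote by $\tau$. The \emph{crossing test} is the first test of the chain whose
sum on $\D$ is at least $\tau$. It can be recognized from the outcomes. The chain
is \emph{good for $\D$} if the crossing test exists and its sum is less than
$\tau+W$.

\begin{lemma}\label{lem:one}
For fixed $\D$, a chain fails to be good with probability at most
$3\ee^{-\Lambda w}$.
\end{lemma}
\begin{IEEEproof}
Put $F(\theta)=\ba_\theta(\D)$. We first show that the chain is likely to start
below $\tau$ and to end at or above $\tau$. In the central case
$\E F(\theta_0\pm\Delta)=\tau\pm d\Delta$. By Hoeffding's inequality, the event
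$F(\theta_0-\Delta)<\tau\le F(\theta_0+\Delta)$ fails with probability at most
\[
2\exp(-2d\Delta^2/p^2)=2\ee^{-2\Lambda w}.
\]
In the periodic case $F(0)<\tau\le F(0)+\eta$. The increment $F(\Delta)-F(0)$ is
$d\lfloor\Delta\rfloor$ plus a binomial variable, and its mean is
$d\Delta\ge2\eta$. By the Chernoff bound, it is less than $\eta$ with probability
at most $\ee^{-d\Delta/8}\le\ee^{-2\Lambda w}$.

Next we bound the overshoot. For an integer $k$, let
$s_k=\inf\{\theta\in\mathbb R:F(\theta)\ge k\}$. Suppose that the chain starts
below $\tau$ and reaches it. Then the crossing test has parameter
$\theta<s_\tau+\delta$, so the chain is good whenever
$s_{\tau+W}-s_\tau\ge\delta$.

Condition on the integer parts $\lfloor\xi_x\rfloor$, $x\in\D$. This fixes $F(0)$
and, in both cases, $\tau$. The variables
$h_x=1-(\xi_x-\lfloor\xi_x\rfloor)$, $x\in\D$, remain independent and uniform on
$(0,1]$. Let $h_{(1)}<\dots<h_{(d)}$ be their order statistics. Then
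\[
s_{F(0)+i+kd}=h_{(i)}+k\qquad(1\le i\le d,\ k\in\mathbb Z).
\]
If $W>d$, it follows that
$s_{\tau+W}-s_\tau\ge\lfloor W/d\rfloor\ge W/(2d)\ge\delta$.

If $W\le d$, the difference $s_{\tau+W}-s_\tau$ is at least the sum of $W$
distinct spacings among the $d+1$ into which the points $h_x$ cut $[0,1]$. The
indices of these spacings are fixed by the conditioning. The spacings are
exchangeable, so this sum has the law of $h_{(W)}$. Hence
\[
\Pr(s_{\tau+W}-s_\tau<\delta)\le\binom dW\delta^W
\le\Big(\frac{\ee d\delta}W\Big)^W\le\ee^{-\Lambda W}\le\ee^{-\Lambda w}.
\]
Adding the two failure probabilities proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:all}
Take $r$ independent chains. With probability at least $1-n^{-7d}$, for every
$d$-set $\D$, all but at most $\epsilon r$ of them are good for $\D$.
\end{lemma}
\begin{IEEEproof}
For fixed $\D$, the failure probability is at most
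\[
2^r(3\ee^{-\Lambda w})^{\epsilon r}\le6^r\ee^{-10wr}\le\ee^{-8wr}\le n^{-8d}.
\]
There are at most $n^d$ sets $\D$.
\end{IEEEproof}

The next result is the basis of all our constructions. Its first assertion is
proved in Section~\ref{sec:dec}.

\begin{prop}\label{prop:block}
Let $1\le j_1\le j_2\le d$ and $g=\lceil\epsilon p\sqrt{j_1}\,\rceil$. In the
central case, assume that the quantizer has resolution $g$ on $[\tau,\tau+W)$. In
the periodic case, take $W=g$. If $r\ge C(j_2+d/W)\log n$, then with probability
at least $1-n^{-2}$, a stack of $r$ independent chains is a $(j_1,j_2)$-refining
block. A refinement step takes $O(n)$ arithmetic operations per test, and it
remains correct if up to $\epsilon r$ outcomes are altered arbitrarily.

For the least such $r$, the number of tests is
\begin{align}
&O\Big(\Big(j_2+\frac dW+\frac{pd}W\Big(\sqrt{j_2}+\sqrt{d/W}\Big)\Big)\log n\Big)
&&\text{in the central case},\label{eq:costc}\\
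&O\Big(\Big(j_2+\frac dW\Big)\Big(1+\frac\eta W\Big)\log n\Big)
&&\text{in the periodic case}.\label{eq:costp}
\end{align}
\end{prop}
\begin{IEEEproof}[Proof of the bounds on the length]
In the central case, \eqref{eq:len} gives $O(r+rp\sqrt{wd}/W)$ tests. The least
$r$ is $O(d\log n)$, so $r\sqrt w=O(\sqrt{rd\log n})$, and~\eqref{eq:costc}
follows. In the periodic case, \eqref{eq:len} and $w\le W$ give
$O(r(1+\eta/W))$ tests.
\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem:all} does not involve the quantizer. Take $p=1$,
$\tau=\lceil d/2\rceil$ and $W\le d$. It yields $O((d/W)^{3/2}\log n)$ subsets of
$\llbracket n\rrbracket$ such that every $d$-set meets one of them in at least
$\tau$ and fewer than $\tau+W$ elements. For even $d$ and $W=1$, this is a
splitting system of the known size $O(d^{3/2}\log n)$.
\end{remark}

\section{Code Construction for SQGT}\label{sec:con}
Each construction stacks $O(\log d)$ independent blocks, and therefore succeeds
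with probability $1-O(1/n)$. Once it succeeds, the code identifies every $d$-set.
A decoder is called \emph{efficient} if it uses $O(mn\log d)$ arithmetic
operations.

\subsection{Construction of $q$-ary Codes for a Given Number of Thresholds}
\begin{theorem}[\textbf{Construction 1}]\label{thm:main}
Let $q\ge2$ and let $1\le T\le\sqrt d$ be an integer. Let $\tau$ be central and
put $g=\lceil\epsilon p\rceil$. Suppose that the quantizer has resolution $g$ on
$[\tau,\tau+Tg)$. For instance, its positive thresholds may be
$\tau,\tau+g,\dots,\tau+(T-1)g$, in which case $Q=T+1$. Then there is a $q$-ary
SQ-separable code with an efficient decoder and length
\[
m=O\Big(\Big(d\log d+\frac{d^{3/2}}{\sqrt{qT^3}}\Big)\log n\Big).
\]
\end{theorem}
\begin{IEEEproof}
Use one central $(1,T^2)$-refining block with $W=Tg\ge\epsilon pT$.
By~\eqref{eq:costc}, its length is
\[
O\Big(\Big(d+\frac dT\Big(T+\sqrt{\frac d{pT}}\Big)\Big)\log n\Big)
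=O\Big(\Big(d+\frac{d^{3/2}}{\sqrt{pT^3}}\Big)\log n\Big).
\]
For each $j\in\J(d)$ with $j>T^2$, add a central $(j,j)$-refining block with
$W=\lceil\epsilon p\sqrt j\,\rceil$. The threshold $\tau$ alone provides the
required resolution. This block has length
\[
O\Big(\Big(d+\frac{d^{3/2}}{\sqrt p\,j^{3/4}}\Big)\log n\Big).
\]
There are $O(\log d)$ such values of $j$, and the sum of $j^{-3/4}$ over them is
$O(T^{-3/2})$. Since $p\ge q/3$, the total length is as claimed.
Proposition~\ref{prop:stack} completes the proof.
\end{IEEEproof}

\begin{remark}[\textbf{Erroneous outcomes}]
To correct $e$ arbitrary errors, increase $r$ by $\lceil e/\epsilon\rceil$ in each
block. For every $r$ we have $r\sqrt w\le r+\sqrt{rd\log n}$. Moreover, the ratios
$p/W$ of the blocks sum to $O(1/T)$. The bound in Theorem~\ref{thm:main}
therefore increases by
\[
O\big(e\log d+(e\sqrt d+d\sqrt{e\log n})/T\big).
\]
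\end{remark}

\subsection{Construction of Order-Optimal Binary Codes}
A few more thresholds remove the factor $\log d$, and then gain a further factor
$\log d$.

\begin{theorem}[\textbf{Construction 2}]\label{thm:opt}
Fix $0<\gamma\le1/3$, and let $d$ be sufficiently large in terms of $\gamma$.
There is a quantizer with $Q\le d^{1/3+\gamma}$ levels, depending only on $d$ and
$\gamma$, for which the following binary SQ-separable codes exist:
\begin{enumerate}
\item a code of length $O(d\log n)$ with an efficient decoder;
\item a code of length $O\big(d\log n/(\gamma\log d)\big)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $\beta=\gamma/2$ and
\[
\tau=\lceil d/2\rceil,\qquad T=\lceil d^{1/3+\beta}\rceil,\qquad
s=\lceil d^{1/2-\beta}\rceil,\qquad I=\lceil d^{2\beta}\rceil .
\]
Take the thresholds $\tau+ig$ for $0\le i<T$ and every power of two $g\le d$.
Take also the thresholds $\tau+is$ for $|i|\le I$. For large $d$ these are
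positive, and there are fewer than $d^{1/3+\gamma}-1$ of them.

Given $j\le d$, let $g'$ be the largest power of two not exceeding
$\lceil\epsilon\sqrt j\,\rceil$. Put $W=Tg'\ge\epsilon T\sqrt j/2$. The quantizer
has resolution $\lceil\epsilon\sqrt j\,\rceil$ on $[\tau,\tau+W)$.
Proposition~\ref{prop:block} with $p=1$ gives a $(j,j)$-refining block of length
\begin{equation}\label{eq:cheap}
O\big((j+d/T+(d/T)^{3/2})\log n\big)=O\big((j+d^{1-\beta})\log n\big).
\end{equation}
Summing over $j\in\J(d)$ proves the first assertion.

For the second, put $J=\lfloor d^{1-\beta}\rfloor$ and use only the blocks with
$j\in\J(J)$. By~\eqref{eq:cheap}, their total length is
$O(d^{1-\beta}\log d\log n)$, which is at most $d\log n/\log d$ for large $d$. By
Proposition~\ref{prop:stack}, they separate all pairs with
$1\le|\D\setminus\D'|\le J$.

Now let $k=|\D\setminus\D'|>J$, and let $\ba$ be a uniformly random binary test.
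It separates $\D$ from $\D'$ if $\ba(\D)\in[\tau-Is,\tau+Is)$ and
$|\ba(\D)-\ba(\D')|\ge s$. Since $Is\ge d^{1/2+\beta}$, the first condition fails
with probability at most $2\exp(-d^{2\beta})$ for large $d$, by Hoeffding's
inequality. The variable $\ba(\D)-\ba(\D')+k$ is binomial with parameters $2k$ and
$1/2$. So the second condition fails with probability at most
\[
\frac{2s}{\sqrt{\pi k}}\le3d^{-\beta/2}.
\]
The sum of the two bounds is at most $d^{-\beta/3}$ for large $d$. Append
$\lceil9d\log n/(\beta\log d)\rceil$ independent tests of this kind. A given pair
survives them with probability at most $n^{-3d}$, and there are at most $n^{2d}$
pairs.
\end{IEEEproof}

\subsection{Construction of Codes for Equidistant Thresholds}
With equidistant thresholds a chain need not be centered, since it only has to
reach the next threshold.

\begin{theorem}[\textbf{Construction 3}]\label{thm:equi}
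Let $q\ge4$, and let the thresholds be the multiples of an integer
$\eta\le\kappa qd/12$. There is a $q$-ary SQ-separable code with an efficient
decoder and length
\[
m=O\Big(\Big(d+\frac{\eta\sqrt d}q+\frac{\eta d}{q^2}\Big)\log n\Big).
\]
In particular, if $\eta\le d$ and $q\ge\max\{\sqrt\eta,12/\kappa\}$, then
$m=O(d\log n)$.
\end{theorem}
\begin{IEEEproof}
Since $p\ge q/3$, we have $\eta\le\kappa pd/4$. For each $j\in\J(d)$, use a
periodic $(j,j)$-refining block with $W=\lceil\epsilon p\sqrt j\,\rceil$.
By~\eqref{eq:costp}, its length is
\[
O\Big(\Big(j+\frac d{p\sqrt j}+\frac{\eta\sqrt j}p+\frac{\eta d}{p^2j}\Big)
\log n\Big).
\]
Each of the four terms varies geometrically over $\J(d)$. Summing them and
applying Proposition~\ref{prop:stack} proves the bound. If $\eta\le d$ and
$q\ge\sqrt\eta$, then $\eta\sqrt d/q\le d$ and $\eta d/q^2\le d$.
\end{IEEEproof}

\subsection{Comparison of the Constructions}
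Table~\ref{tab} places the new codes next to the closest earlier bounds.

\begin{table}[t]\centering
\caption{Zero-error nonadaptive codes. The notation $\tilde O$ hides powers of
$\log n$.}\label{tab}
\renewcommand{\arraystretch}{1.3}\footnotesize
\begin{tabular}{|l|c|c|c|c|}\hline
\textbf{Code}&\textbf{Alphabet}&\textbf{Quantizer}&\textbf{Defectives}&
\textbf{Tests}\\\hline\hline
\cite{EM14}&$q>\eta$&step $\eta$&$d$&$O(d\log n)$\\\hline
\cite{DJKRS20}&$2$&one threshold&$d$&$O(d^{3/2}\log(n/d))$\\\hline
\cite{KP21}&$2$&cap $Q$&$\le d$&$\tilde O(d+(d/Q)^2)$\\\hline\hline
Construction 1&$q$&$Q$ central levels&$d$&
$\tilde O(d+d^{3/2}/\sqrt{qQ^3})$\\\hline
Construction 2&$2$&$d^{1/3+\gamma}$ levels&$d$&
$O(d\log n/(\gamma\log d))$\\\hline
Construction 3&$O(\sqrt\eta)$&step $\eta\le d$&$d$&$O(d\log n)$\\\hline
\end{tabular}
\end{table}

\section{An Iterative Decoder for SQGT}\label{sec:dec}
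We now prove the first assertion of Proposition~\ref{prop:block}. Write
$\ba^c_\theta$ for the vector~\eqref{eq:row} of chain $c$. Let $\mu$ and
$\sigma^2$ be the mean and variance of $\ba^c_{\theta_0}(x)$. If $f$ is the
fractional part of $\theta_0$, then
\[
\sigma^2=\frac{p^2-1}{12}+f(1-f)\ge\frac{p^2}{16}.
\]
For $p\ge2$ the first term suffices, and for $p=1$ we have $1/8\le f\le7/8$.
Define the $r\times n$ matrix
\[
\bA(c,x)=(\ba^c_{\theta_0}(x)-\mu)/\sigma .
\]
Its entries are i.i.d.\ with mean zero and variance one, and they lie in an
interval of length at most $4$.

Given $j$, the outcomes and the current estimate $\R$, the decoder proceeds as
follows.

\textbf{Step 1:} In each chain $c$, find the crossing test $\ba^c_{\theta_c}$ and
its outcome $y_c$. Put
\[
z_c=(y_c-\ba^c_{\theta_c}(\R))/\sigma .
\]
If the outcomes show no crossing test, put $z_c=0$.

\textbf{Step 2:} Let $\psi$ be the projection of $\mathbb R$ onto
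$[-20\sqrt j,20\sqrt j]$, applied coordinatewise. Compute
\[
\mathbf u=\one_\R+\frac1r\bA^T\psi(\mathbf z).
\]

\textbf{Step 3:} Return the set $\R'$ of indices of the $d$ largest coordinates of
$\mathbf u$, breaking ties by index.

The operation count is as claimed. The difficulty in the analysis is that the
crossing parameters $\theta_c$ depend on $\D$. We therefore control all tests of a
chain at once. Let $\mathcal V_j$ be the set of vectors in $\{-1,0,1\}^n$ that have
coordinate sum zero and at most $2j$ nonzero entries. Then
$|\mathcal V_j|\le(j+1)n^{2j}\le n^{3j}$.

\begin{lemma}\label{lem:events}
With probability at least $1-n^{-3}$, the following statements hold for every
integer $j\in[j_1,j_2]$ and every $\bv\in\mathcal V_j$.
\begin{enumerate}
\item All but at most $\epsilon r$ chains $c$ satisfy
\begin{equation}\label{eq:drift}
\sup_{|\theta-\theta_0|\le2\Delta}
|\langle\ba^c_\theta-\ba^c_{\theta_0},\bv\rangle|\le\epsilon p\sqrt j .
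\end{equation}
\item The vector $\mathbf b=\bA\bv$ satisfies
$\sum_{c:\,|b_c|>20\sqrt j}b_c^2\le rj/400$.
\item For every set $\mathcal U$ of at most $4j$ columns,
$\|r^{-1}\bA_{\mathcal U}^T\bA_{\mathcal U}-\mathbf I\|_{\rm op}\le1/20$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix $j$, $\bv$ and a chain, and put
$Z(s)=\langle\ba_{\theta_0+s}-\ba_{\theta_0},\bv\rangle$. Since the coordinates of
$\bv$ sum to zero, $Z$ has period one. For $0\le s<1$,
\[
Z(s)=\sum_x\bv(x)\big(\one[U_x\le s]-s\big),
\]
where the $U_x$ are independent and uniform on $(0,1]$. The process $Z(s)/(1-s)$
is a martingale, with variance at most $2js/(1-s)$. Put
$s_0=\min\{2\Delta,1/2\}$. Doob's inequality gives
\[
\Pr\Big(\sup_{0\le s\le s_0}|Z(s)|>\epsilon p\sqrt j\Big)
\le\frac{4s_0}{\epsilon^2p^2}.
\]
The same argument applies to $-s_0\le s\le0$. By periodicity,
\eqref{eq:drift} fails with probability at most
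\[
\frac{16\Delta}{\epsilon^2p^2}\le\frac{16\kappa}{\epsilon^2}=\frac\epsilon2 .
\]
The chains are independent. By Hoeffding's inequality, the first statement fails
for this $\bv$ with probability at most $\ee^{-\epsilon^2r/2}$.

For the second statement, let $Y=b_c/\sqrt j$. Hoeffding's inequality gives
$\Pr(|Y|>t)\le2\ee^{-t^2/16}$. Integrating this tail bound,
\[
\E\exp\big(Y^2\one[|Y|>20]/32\big)\le1+4\ee^{-400/32}\le1+\frac1{25600}.
\]
By Markov's inequality, the second statement fails for this $\bv$ with probability
at most
\[
\exp\Big(-\frac r{12800}+\frac r{25600}\Big)=\ee^{-r/25600}.
\]
Since $r\ge Cj_2\log n$, both bounds survive a union bound over $j$ and $\bv$ when
$C$ is large.

The third statement is the restricted isometry property
\cite[Theorem~9.2]{FR13}. That theorem concerns an $r\times n$ matrix with
independent subgaussian entries of mean zero and variance one. It provides a
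constant $C'$, depending only on the subgaussian parameters, with the following
property. If $r\ge2C'\rho^{-2}k\log(\ee n/k)$, then with probability at least
$1-2\exp(-\rho^2r/(2C'))$, every set $\mathcal U$ of at most $k$ columns satisfies
$\|r^{-1}\bA_{\mathcal U}^T\bA_{\mathcal U}-\mathbf I\|_{\rm op}\le\rho$. We apply
it with $\rho=1/20$ and $k=\min\{4j_2,n\}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:block}]
The conclusions of Lemmas~\ref{lem:all} and~\ref{lem:events} hold together with
probability at least $1-n^{-2}$. Assume that they do. Let $\D$ and $\R$ be any
$d$-sets with $|\D\setminus\R|\le j$. Put $\bv=\one_\D-\one_\R\in\mathcal V_j$ and
$\mathbf b=\bA\bv$.

Call a chain \emph{regular} if it is good for $\D$, satisfies~\eqref{eq:drift},
and contains no altered outcome. At most $3\epsilon r$ chains are not regular. In
a regular chain, the resolution assumption gives
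\[
0\le\ba^c_{\theta_c}(\D)-y_c\le g-1\le\epsilon p\sqrt j .
\]
In the periodic case this holds because the target is a threshold and $W=g$. Also
$\sigma b_c=\langle\ba^c_{\theta_0},\bv\rangle$, since $\bv$ sums to zero. Together
with~\eqref{eq:drift}, these facts give
\[
|z_c-b_c|\le2\epsilon p\sqrt j/\sigma\le8\epsilon\sqrt j .
\]

The map $\psi$ is $1$-Lipschitz, and its range has length $40\sqrt j$. So every
chain satisfies
\[
|\psi(z_c)-b_c|\le8\epsilon\sqrt j+40\sqrt j\,\one[c\text{ is not regular}]
+|b_c|\,\one[|b_c|>20\sqrt j].
\]
Put $\mathbf h=\psi(\mathbf z)-\mathbf b$. The triangle inequality and the second
part of Lemma~\ref{lem:events} yield
\[
\|\mathbf h\|\le\Big(8\epsilon+40\sqrt{3\epsilon}+\frac1{20}\Big)\sqrt{rj}
\le\frac{\sqrt{rj}}8 .
\]
Now
\[
\mathbf u-\one_\D=(r^{-1}\bA^T\bA-\mathbf I)\bv+r^{-1}\bA^T\mathbf h .
\]
By the third part of Lemma~\ref{lem:events}, every set $\mathcal U$ with
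$|\mathcal U|\le2j$ satisfies
\begin{equation}\label{eq:close}
\|(\mathbf u-\one_\D)_{\mathcal U}\|
\le\frac{\sqrt{2j}}{20}+\sqrt{\frac{21}{20}}\cdot\frac{\sqrt j}8
\le\frac{\sqrt j}4 .
\end{equation}

Let $k=\min\{j,|\D\setminus\R'|\}$. Choose $k$ disjoint pairs $(x,x')$ with
$x\in\D\setminus\R'$ and $x'\in\R'\setminus\D$. Step 3 ensures that
$\mathbf u(x')\ge\mathbf u(x)$. Thus the coordinates of $\mathbf u-\one_\D$ at $x'$
and $x$ differ by at least one, and their squares sum to at least $1/2$.
By~\eqref{eq:close}, $k/2\le j/16$. In particular $k<j$, so
$|\D\setminus\R'|=k\le j/8$.
\end{IEEEproof}

\section{Converse Bounds for SQGT}\label{sec:conv}
Distinct $d$-sets need distinct outcomes, so every SQ-separable code satisfies
\begin{equation}\label{eq:count}
m\ge\frac{\log\binom nd}{\log Q}\ge\frac{d\log(n/d)}{\log Q}.
\end{equation}
Hence Construction~1 is optimal up to logarithmic factors whenever $qT^3\ge d$. A
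binary test has at most $d+1$ outcomes under any quantizer. For
$n\ge d^{1+\gamma}$, it follows that the second code of Theorem~\ref{thm:opt} is
optimal up to a factor depending only on $\gamma$. This remains true when it is
compared with codes for the unquantized adder model.

Independent entries cannot achieve these lengths.

\begin{theorem}\label{thm:iid}
There is an absolute constant $c>0$ with the following property. Let $n\ge d^3$.
Suppose that the quantizer has $T\le c\sqrt d$ positive thresholds, all in
$[d/8,7d/8]$. Let the entries of an $m\times n$ binary code be i.i.d.\ with an
arbitrary Bernoulli law. If
\[
m\le c\,d^{3/2}\log n/T,
\]
then the code is SQ-separable with probability at most $n^{-1/6}$.
\end{theorem}
\begin{IEEEproof}
Put $k=d-1$ and $N=n-2$. Call a $k$-set $\Sc\subseteq\llbracket N\rrbracket$
\emph{blind} if $\ba(\Sc)+1$ is not a threshold for any test $\ba$. If $\Sc$ is
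blind, then $\Sc\cup\{n-1\}$ and $\Sc\cup\{n\}$ have the same outcomes. Let $X$ be
the number of blind sets. We bound $\Pr(X>0)$ from below.

For one random test, let $f$ be the indicator that $\ba(\Sc)+1$ is a threshold,
and let $s=\E f$. By Stirling's formula, a binomial variable with $k$ trials takes
any given value in $[d/9,8d/9]$ with probability $O(1/\sqrt d)$, whatever its
success probability. So $s=O(T/\sqrt d)$, and $s\le1/2$ for small $c$.

Suppose that two $k$-sets share $i$ elements. The covariance of their indicators
is the variance of $f$ conditionally averaged on $i$ of its arguments. The
function $f$ is symmetric in $k$ i.i.d.\ variables. Its orthogonal (Hoeffding)
decomposition therefore expresses this covariance as
$\sum_{\ell\ge1}\binom i\ell\zeta_\ell$, where $\zeta_\ell\ge0$ and
$\Var f=\sum_{\ell\ge1}\binom k\ell\zeta_\ell$. Since
$\binom i\ell\le(i/k)\binom k\ell$ for $\ell\ge1$, the covariance is at most
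$si/k$.

Two uniformly random $k$-sets share exactly $i$ elements with probability at most
$\binom ki(k/N)^i\le(k^2/N)^i/i!$. The tests are independent, so
\[
\frac{\E X^2}{(\E X)^2}
\le\sum_{i\ge0}\frac{(k^2/N)^i}{i!}\Big(1+\frac{si}{k(1-s)^2}\Big)^m
\le\exp\Big(\frac{k^2}N\,\ee^{4ms/k}\Big).
\]
We have $k^2/N\le d^2/n\le n^{-1/3}$. For small $c$, the hypothesis on $m$ gives
$\ee^{4ms/k}\le n^{1/6}$. Hence
\[
\Pr(X>0)\ge\frac{(\E X)^2}{\E X^2}\ge\exp(-n^{-1/6})\ge1-n^{-1/6}.
\]
\end{IEEEproof}

For example, take $T=\lceil d^{1/3}\rceil$ consecutive thresholds starting at
$\lceil d/2\rceil$. Codes with i.i.d.\ binary entries need $\Omega(d^{7/6}\log n)$
tests, while Construction~1 needs $O(d\log d\log n)$.

\section{Conclusions}\label{sec:end}
For a known number $d$ of defectives, binary pools and $d^{1/3+\gamma}$ output
levels are as powerful, up to a constant factor, as exact counts. A larger
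alphabet can be traded for fewer levels, and near-linear length is reached once
$qQ^3\ge d$. The gain over random coding comes from nested tests, whose
probability of missing a window of thresholds is exponentially small in the width
of the window.

We have not shown that the term $d^{3/2}/\sqrt{qQ^3}$ is necessary when $qQ^3$ is
much smaller than $d$. We also leave open explicit constructions, efficient
decoding at length $O(d\log n/\log d)$, and the number of levels required when
only an upper bound on the number of defectives is known.

\begin{thebibliography}{99}
\bibitem{KS64} W.~Kautz and R.~Singleton, ``Nonrandom binary superimposed codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~10, pp.~363--377, 1964.
\bibitem{DR82} A.~G.~D'yachkov and V.~V.~Rykov, ``Bounds on the length of
disjunctive codes,'' \emph{Probl. Peredachi Inf.}, vol.~18, no.~3, pp.~7--13,
1982.
\bibitem{L75} B.~Lindstr\"om, ``Determining subsets by unramified experiments,''
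in \emph{A Survey of Statistical Design and Linear Models}. North-Holland, 1975.
\bibitem{DR81} A.~G.~D'yachkov and V.~V.~Rykov, ``A coding model for a
multiple-access adder channel,'' \emph{Probl. Peredachi Inf.}, vol.~17, no.~2,
1981.
\bibitem{EM14} A.~Emad and O.~Milenkovic, ``Semiquantitative group testing,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp.~4614--4636, 2014. Extended
version: arXiv:1210.2484.
\bibitem{EM16} A.~Emad and O.~Milenkovic, ``Code construction and decoding
algorithms for semi-quantitative group testing with nonuniform thresholds,''
\emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, pp.~1674--1687, 2016.
\bibitem{CGM21} M.~Cheraghchi, R.~Gabrys, and O.~Milenkovic, ``Semiquantitative
group testing in at most two rounds,'' arXiv:2102.04519, 2021.
\bibitem{KP21} D.~R.~Kowalski and D.~Paj\k{a}k, ``Efficient deterministic
quantitative group testing for precise information retrieval,'' arXiv:2112.02427,
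2021.
\bibitem{D06} P.~Damaschke, ``Threshold group testing,'' in \emph{General Theory
of Information Transfer and Combinatorics}, LNCS vol.~4123, pp.~707--718, 2006.
\bibitem{C13} M.~Cheraghchi, ``Improved constructions for non-adaptive threshold
group testing,'' \emph{Algorithmica}, vol.~67, pp.~384--417, 2013.
\bibitem{DJKRS20} G.~De~Marco, T.~Jurdzi\'nski, D.~R.~Kowalski, M.~R\'o\.za\'nski,
and G.~Stachowiak, ``Subquadratic non-adaptive threshold group testing,''
\emph{J. Comput. Syst. Sci.}, vol.~111, pp.~42--56, 2020.
\bibitem{ABK17} J.~Acharya, A.~Bhattacharyya, and P.~Kamath, ``Improved bounds for
universal one-bit compressive sensing,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{CMM26} F.~Chung, N.~Matsumoto, and A.~Mazumdar, ``Lower bound on the size
of splitting systems,'' arXiv:2611.11126, 2026.
\bibitem{ABCO88} N.~Alon, E.~E.~Bergmann, D.~Coppersmith, and A.~M.~Odlyzko,
``Balancing sets of vectors,'' \emph{IEEE Trans. Inf. Theory}, vol.~34,
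pp.~128--130, 1988.
\bibitem{S02} D.~R.~Stinson, ``Some baby-step giant-step algorithms for the low
Hamming weight discrete logarithm problem,'' \emph{Math. Comp.}, vol.~71,
pp.~379--391, 2002.
\bibitem{TMS26} T.-K.~Tran, D.~McMorrow, and J.~Scarlett, ``Group testing with
selectable thresholds,'' arXiv:2607.14448, 2026.
\bibitem{BD09} T.~Blumensath and M.~E.~Davies, ``Iterative hard thresholding for
compressed sensing,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~27, pp.~265--274,
2009.
\bibitem{BFNPW17} R.~Baraniuk, S.~Foucart, D.~Needell, Y.~Plan, and M.~Wootters,
``Exponential decay of reconstruction error from binary measurements of sparse
signals,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~3368--3385, 2017.
\bibitem{FR13} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to
Compressive Sensing}. Birkh\"auser, 2013.
\end{thebibliography}
\end{document}
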